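\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{subsection}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\Om{\Omega}
\def\db{\bar\partial}
\def\CM{C^{[M]}}
\def\CrM{C^{\{M\}}}
\def\CbM{C^{(M)}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Denjoy--Carleman manifolds and their diffeomorphism groups]
{The embedding theorem for Denjoy--Carleman manifolds and the simplicity of their diffeomorphism groups}
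\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite dimensional manifold of Denjoy--Carleman class $\CM$ carries a compatible real analytic structure, and hence embeds in Euclidean space. This answers a question of Kriegl, Michor, and Rainer. We also prove that, on a connected manifold, the compactly supported $\CM$-diffeomorphisms which are compactly isotopic to the identity form a simple group, whenever this group is non-trivial. Here $M$ is any log-convex, derivation closed weight sequence with $M_k^{1/k}\to\infty$. The class may be of Roumieu or Beurling type, and it may be quasianalytic. Both results rest on a nonlinear substitute for partitions of unity: a diffeomorphism near the identity is a composite of diffeomorphisms which are real analytic outside small sets. As applications we obtain Cartan's Theorem~B for $\CM$ vector bundles and, for non-quasianalytic $M$, the smallest normal subgroup of the ultradifferentiable diffeomorphism groups on $\R^n$.
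\end{abstract}

\maketitle

\section{Introduction}

This paper establishes two basic theorems of differential topology for the Denjoy--Carleman classes $\CM$: the embedding theorem for manifolds and the simplicity theorem for diffeomorphism groups. Throughout, the weight sequence $M=(M_k)$ is \emph{regular}, i.e., log-convex, derivation closed, and such that $M_k^{1/k}\to\infty$. Examples are the Gevrey sequences $k!^s$, $s>0$, and the quasianalytic sequences $\log(k+e)^{sk}$, $0<s\le1$. Moderate growth is not required.

Kriegl, Michor, and Rainer developed infinite dimensional calculus for these classes in \cite{KMRc}, \cite{KMRq}, \cite{KMRu}, and applied it to manifolds of mappings and to Lie groups of diffeomorphisms. In \cite{KMRzoo} and \cite{KMRexp} they treated the chain of normal subgroups
\[
\Diff\mathcal D^{[M]}\subseteq\Diff\mathcal S^{[M]}_{[L]}\subseteq\Diff W^{[M],p}\subseteq\Diff\mathcal B^{[M]}
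\]
of diffeomorphisms of $\R^n$, modelled on spaces of test functions. Their work leads to two questions.

The first concerns the manifolds themselves. Charts for a manifold of mappings are built from a Riemannian metric of class $\CM$ on the target. But on a quasianalytic manifold it is not clear that there is such a metric, or even a non-constant function of the class. In \cite{KMRq} and \cite{KMRu} the question is raised whether every $\CM$-manifold is $\CM$-diffeomorphic to a real analytic one. We show that it is, which extends the embedding theorem of Morrey \cite{Morrey} and Grauert \cite{Grauert}.

\begin{theoremI}
Every $\CM$-manifold has a real analytic atlas consisting of $\CM$-charts, and it admits a closed $\CM$-embedding into some $\R^d$. Two $\CM$-manifolds which are $C^\infty$-diffeomorphic are $\CM$-diffeomorphic.
\end{theoremI}

Consequently, $\CM$ Riemannian metrics always exist, smooth sections can be approximated by $\CM$-sections, and the sheaf of $\CM$-sections of a vector bundle has no higher cohomology. The route to Theorem~I suggested in the cited papers was a conjectural density of $C^\omega$ in the Whitney $\CM$-topology. With the natural definition of that topology, this density fails for every quasianalytic $M$ on non-compact manifolds (Theorem~\ref{thm:fail}).

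The second question is whether the above chain has a smallest term and, more generally, which normal subgroups a $\CM$-diffeomorphism group has. Let $\Diff^{[M]}_c(X)_0$ be the group of those $\CM$-diffeomorphisms of $X$ which are joined to the identity by a compactly supported smooth isotopy.

\begin{theoremII}
Let $X$ be a connected $\CM$-manifold. If $X$ is compact or $M$ is non-quasianalytic, then $\Diff^{[M]}_c(X)_0$ is simple as an abstract group.
\end{theoremII}

In the remaining case the group is trivial. For $C^\infty$ the theorem is due to Thurston \cite{Thurston}, building on Epstein \cite{Epstein} and Herman \cite{Herman71}; see also \cite{HRT}. For $C^r$ with $r\ne\dim X+1$ it is due to Mather \cite{Mather}. In the real analytic class, which we do not consider, Herman \cite{Herman75} proved simplicity for tori and Tsuboi \cite{Tsuboi} proved perfectness for certain manifolds with circle actions. We know of no earlier result for general manifolds in a class strictly between $C^\omega$ and $C^\infty$, not even in the Gevrey classes.

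The classical proofs of both theorems localize by cutoff functions. We localize modulo real analytic mappings instead, so that the analytic singular support takes the place of the support. The main tool is the splitting theorem~\ref{thm:split}. It is modelled on Forstneri\v c's splitting lemma for biholomorphic mappings \cite[Thm~4.1]{Forstneric}; for linear decompositions of analytic singularities compare \cite{BS}. Its proof combines Grauert's bumps, H\"ormander's $L^2$-estimates, and Newton's method along a sequence of holomorphic approximations in the manner of Moser \cite{Moser}. The description of $\CM$ by such approximations goes back to Dyn'kin \cite{Dynkin}; see \cite{BK} for a recent use in the quasianalytic case. From Mather \cite{Mather} we take the idea of combining rescaling with the Schauder--Tychonoff theorem.

Section~\ref{sec:prelim} fixes the norms, and Section~\ref{sec:work} provides the holomorphic approximations needed for the splitting theorem in Section~\ref{sec:split}. Theorem~I is proved in Section~\ref{sec:emb}, and Section~\ref{sec:fail} deals with the Whitney topology. Section~\ref{sec:frag} contains the fragmentation of diffeomorphisms, from which we derive Theorem~II in Section~\ref{sec:simple}. In Section~\ref{sec:appl} we return to the groups on $\R^n$.

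\paragraph{\bf Notation}
Manifolds are Hausdorff, second countable, without boundary, and of finite positive dimension. We write $\|f^{(k)}(x)\|$ for the multilinear operator norm of the $k$-th derivative with respect to Euclidean norms, and $\|f\|_{C^m(W)}=\max_{k\le m}\sup_W\|f^{(k)}\|$. Points of $\C^d$ are written $z=x+iy$. A mapping $f$ on a conjugation invariant set is \emph{real} if $f(\bar z)=\overline{f(z)}$. The symbol $[M]$ stands for $\{M\}$ or for $(M)$, the same one within each statement. The constant $K$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weight sequences}
Rescaling $M$ without changing the classes, we assume $M_0=M_1=1$. Regularity then means that $m_k:=M_k/M_{k-1}$ is non-decreasing and unbounded, and that $M_{k+1}\le D^{k+1}M_k$ for some $D\ge1$. Log-convexity gives (see \cite[2.1]{KMRexp})
\begin{equation}\label{eq:lc}
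M_jM_k\le M_{j+k},\qquad M_jM_{k_1}\cdots M_{k_j}\le M_{k_1+\dots+k_j}\quad(k_i\ge1).
\end{equation}
The function $h_M(t):=\min_{k\ge0}M_kt^k$, $t>0$, is non-decreasing with values in $(0,1]$. Since $M_{k+1}t^{k+1}\le Dt\,M_k(Dt)^k$, we have
\begin{equation}\label{eq:h}
h_M(t)\le Dt\,h_M(Dt).
\end{equation}
The sequence $M$ is \emph{quasianalytic} if $\sum_k 1/(km_k)=\infty$.

\subsection{Denjoy--Carleman classes}\label{ssec:norms}
For $f$ smooth near a set $Z\subseteq\R^d$ and $r>0$ put
\[
|f|_{r,Z}:=\sum_{k\ge0}\frac{r^k}{k!\,M_k}\sup_Z\|f^{(k)}\|.
\]
Let $|f|'_{r,Z}$ be the same sum over $k\ge1$, and let $|f|^\omega_{r,Z}$ be the sum with all $M_k$ replaced by $1$. A smooth mapping on an open set is of Roumieu class $\CrM$ (resp.\ of Beurling class $\CbM$) if for each compact subset $Z$ we have $|f|_{r,Z}<\infty$ for some (resp.\ all) $r>0$. These classes strictly contain $C^\omega$. They are stable under derivation, composition, inversion of diffeomorphisms, and taking flows; see \cite{Komatsu79}, \cite{Komatsu80}, \cite{RS}.

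\begin{lemma*}
The following hold, and they also hold for $|~|^\omega$.
\begin{enumerate}
\item $|fg|_{r,Z}\le|f|_{r,Z}|g|_{r,Z}$ and $|f'|_{r/(2D),Z}\le (D/r)\,|f|_{r,Z}$.
\item If $g(Z)\subseteq Z'$ and $|g|'_{r,Z}\le s$, then $|f\circ g|_{r,Z}\le|f|_{s,Z'}$.
\item Let $g,w$ be smooth near a compact set $Z$, with $w=-f\circ(g+w)$ and $(g+w)(Z)\subseteq Z'$. If $|g|'_{r,Z}\le2r$ and $|f|_{3r,Z'}<r$, then $|w|_{r,Z}\le|f|_{3r,Z'}$.
\end{enumerate}
\end{lemma*}

\begin{proof}
The Leibniz rule, \eqref{eq:lc}, and $(k+1)M_{k+1}\le D(2D)^kM_k$ give (1). By Fa\`a di Bruno's formula and \eqref{eq:lc}, for $k\ge1$,
\[
\frac{\|(f\circ g)^{(k)}\|}{k!\,M_k}\le\sum_{j\ge1}\frac{\|f^{(j)}\circ g\|}{j!\,M_j}
\sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}\prod_{i=1}^j\frac{\|g^{(k_i)}\|}{k_i!\,M_{k_i}}.
\]
Summation gives (2), also when the series for $g$ and $f\circ g$ are both truncated at order $m$.

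For (3), let $T(t)$ be the truncation of $|w|'_{t,Z}$ at order $m$. It is continuous and $T(0)=0$. If $t\le r$ and $T(t)\le r$, then by (2) the truncation of $|w|_{t,Z}$ is at most $|f|_{3r,Z'}<r$. By continuity this holds up to $t=r$. Let $m\to\infty$.
\end{proof}

The Beurling case will be reduced to the Roumieu case by a familiar device.

\begin{lemma}\label{lem:beurling}
Given finitely many $\CbM$-mappings and relatively compact open subsets of their domains, there is a regular sequence $L$ with $C^{\{L\}}\subseteq\CbM$ such that the mappings are $C^{\{L\}}$ on these subsets.
\end{lemma}

\begin{proof}
The $k$-th derivatives are bounded there by $K\eta_k^{-k}k!\,M_k$, where $1\le\eta_k\nearrow\infty$. Put $\theta_1=1$ and $\theta_k=\min\{\eta_k,\theta_{k-1}(m_k/m_{k-1})^{1/2}\}$. This sequence is non-decreasing. It is unbounded, since otherwise $\theta_k/\sqrt{m_k}$ would be eventually constant. The sequence $m_k/\theta_k$ is non-decreasing and lies between $\sqrt{m_k}$ and $m_k$. So $L_k:=\prod_{i\le k}m_i/\theta_i$ is regular, $L_k\ge\eta_k^{-k}M_k$, and $(L_k/M_k)^{1/k}\to0$.
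\end{proof}

\subsection{Families}\label{ssec:fam}
Let $\cP$ be a topological space with a function $p\mapsto\|p\|\ge0$, not necessarily continuous. \emph{For small $p$} means on $\cP_\delta:=\{p:\|p\|\le\delta\}$ for some $\delta>0$.

A \emph{family} on an open set $U\subseteq\R^d$ is a mapping $p\mapsto f_p\in C^\infty(U,\R^m)$ which is defined and continuous on some $\cP_\delta$. We usually omit the index $p$. We say that
\begin{itemize}
\item $f$ \emph{has radius $r$} if $|f_p|_{r,U}\le K\|p\|$ for small $p$;
\item $f$ \emph{has radius $r$ at $x$} if this holds on some neighborhood of $x$;
\item $f$ is \emph{analytic at $x$} if $|f_p|^\omega_{s,W}\le K\|p\|$ for small $p$, for some $s>0$ and some neighborhood $W$ of $x$.
\end{itemize}
Neighborhoods and constants never depend on $p$. Analyticity at $x$ means that the $f_p$ extend holomorphically to a fixed complex neighborhood of $x$, with bound $K\|p\|$. Since $M_k^{1/k}\to\infty$,
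\begin{equation}\label{eq:every}
\text{a family which is analytic at $x$ has every radius at $x$.}
\end{equation}
On bounded subsets of $C^\infty(U,\R^m)$ the topology is that of locally uniform convergence. So for families of positive radius, continuity in $p$ need only be checked in the latter topology.

\section{Working up to the splitting theorem}\label{sec:work}

\subsection{Tubes}\label{ssec:tubes}
A \emph{profile} is a function $\theta\in C^\infty(\R^d,\R)$ with $\|\theta''\|\le1$ which equals a negative constant outside a compact set. The first condition can always be achieved by multiplying $\theta$ by a small positive number. Put
\[
\Om(\theta,s):=\{x+iy\in\C^d:|y|^2<\theta(x)+s^2\}.
\]
We only consider $s$ below a small bound depending on $\theta$. Then these sets are uniformly bounded. They are pseudoconvex, since $|y|^2-\theta(x)$ is plurisubharmonic on $\C^d$.

By H\"ormander's theorem \cite[Thm~2.2.3]{Hormander}, for each $\db$-closed $(0,1)$-form $\omega$ with $L^2$-coefficients on $\Om(\theta,s)$ the equation $\db v=\omega$ has a solution with
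\begin{equation}\label{eq:horm}
\|v\|_{L^2}\le K\|\omega\|_{L^2},
\end{equation}
where $K$ is independent of $s$. We always take the solution of minimal norm. It depends linearly on $\omega$, and by uniqueness it respects the symmetry $v(z)\mapsto\overline{v(\bar z)}$.

Let $0<s'<s$. The distance from $\Om(\theta,s')$ to the complement of $\Om(\theta,s)$ is at least $(s-s')^2/K$. So the Cauchy estimates give, for holomorphic $g$,
\begin{equation}\label{eq:cauchy}
\|g\|_{C^2(\Om(\theta,s'))}\le K(s-s')^{-\nu}\|g\|_{L^2(\Om(\theta,s))},\qquad\nu:=2d+4.
\end{equation}

In the next lemma the domains of the approximations do not shrink where the family is analytic.

\begin{lemma}\label{lem:approx}
There is a constant $C=C(d,D)$ with the following property. Let $f$ be a family of radius $r$ on $U$, let $S\subseteq Z\subseteq U$ be compact, and let $f$ be analytic at the points of $S$. Then there is $\eta>0$ such that for every sufficiently small $\ep_0>0$, with $\ep_j:=2^{-j}\ep_0$, there are real holomorphic mappings $f_j$, $j\ge0$, on
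\[
W_j:=\{\dist(x,Z)<\eta,\ |y|<4\ep_j\}\cup\{\dist(x,S)<\eta,\ |y|<\eta\}
\]
which depend continuously on $p$ in the norm of $C^2(W_j)$, converge to $f$ uniformly on $\{x\in\R^d:\dist(x,Z)<\eta\}$, and satisfy
\begin{equation}\label{eq:approx}
\|f_j-f_{j-1}\|_{C^2(W_j)}\le K\|p\|\,h_M(C\ep_j/r).
\end{equation}
Here $f_{-1}:=0$, and $K$ is independent of $j$ and $p$.
\end{lemma}

\begin{proof}
Put $F_k(x+iy):=\sum_{l\le k}\frac{i^l}{l!}f^{(l)}(x)(y,\dots,y)$. In $\db F_k$ all terms cancel except the one containing $f^{(k+1)}$. Hence
\begin{equation}\label{eq:a1}
|\db F_k|\le K\|p\|(k+1)M_{k+1}(|y|/r)^k\le K\|p\|M_k(2D|y|/r)^k.
\end{equation}
Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open set $O\supseteq S$, and $s>0$, such that $|f|^\omega_s\le K\|p\|$ on a neighborhood of $\supp\chi$. For $x$ in this neighborhood and $|y|<s/2$, the limit $\Phi:=\lim_kF_k$ is holomorphic, and
\begin{equation}\label{eq:a2}
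|\Phi-F_k|\le K\|p\|(|y|/s)^k\le K\|p\|M_k(|y|/r)^k,
\end{equation}
because $(r/s)^k/M_k$ is bounded.

Choose a profile $\theta<s^2/8$ which is $\ge0$ near $Z$, positive on $S$, $\le0$ outside $O$, and constant outside a compact subset of $U$. For small $\eta$ we have $\theta\ge0$ on the $2\eta$-neighborhood of $Z$, and $W_j\subseteq\Om(\theta,4\ep_j)$. For small $\ep_0$ the sets $\Om_j:=\Om(\theta,8\ep_j)$ lie over a compact subset of $U$ and in $\{|y|<s/2\}$.

Let $t_j:=16D\ep_j/r$, and let $k_j$ be the least $k$ with $M_kt_j^k=h_M(t_j)$. On $\Om_j$ consider the real mapping
\[
G_j:=\chi(x)\Phi+(1-\chi(x))F_{k_j}.
\]
Over $O$ it equals $\Phi$. At the other points of $\Om_j$ we have $2D|y|/r\le t_j$. Thus \eqref{eq:a1} and \eqref{eq:a2} give
\[
|\db G_j|\le K\|p\|h_M(t_j)\quad\text{on }\Om_j.
\]
Let $j\ge1$. By log-convexity, $k_{j-1}\le k_j$ and $l\mapsto M_lt_j^l$ decreases for $l\le k_j$. So $M_lt_j^l\le h_M(t_{j-1})$ for $k_{j-1}\le l\le k_j$, and
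\[
|G_j-G_{j-1}|\le K\|p\|\sum_{k_{j-1}<l\le k_j}M_l(t_j/2)^l\le K\|p\|h_M(2t_j)\quad\text{on }\Om_j.
\]

Let $v_j$ be the minimal solution of $\db v_j=\db G_j$ on $\Om_j$, and put $f_j:=G_j-v_j$. This is the orthogonal projection of $G_j$ to the holomorphic mappings in $L^2(\Om_j)$. It is real, and it depends continuously on $p$ since $G_j$ does.

By \eqref{eq:horm}, $\|f_j-f_{j-1}\|_{L^2(\Om_j)}\le K\|p\|h_M(2t_j)$. After enlarging $K$ this holds for $j=0$ too. Now \eqref{eq:cauchy} and $\nu$ applications of \eqref{eq:h} yield \eqref{eq:approx} with $C=32D^{\nu+1}$.

Finally, if $x$ is real and $\dist(x,Z)<\eta$, then $G_j(x)=f(x)$ and $\Om_j$ contains the ball of radius $\ep_j$ about $x$. The interior estimate for $\db$ (see \cite[Lemma~4.4]{HW}) gives
\[
|v_j(x)|\le K\big(\ep_j^{-d}\|v_j\|_{L^2(\Om_j)}+\ep_j\sup\nolimits_{\Om_j}|\db v_j|\big),
\]
and the right-hand side tends to $0$ by \eqref{eq:h}.
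\end{proof}

\begin{lemma}\label{lem:converse}
There is $c_0=c_0(d,D)>0$ with the following property. If $g$ is holomorphic and bounded by $h_M(\ep/r)$ on the complex $\ep/2$-neighborhood of $Z\subseteq\R^d$, then $|g|_{c_0r,Z}\le2D\ep/r$.
\end{lemma}

\begin{proof}
By the Cauchy estimates and \eqref{eq:h} we have on $Z$
\[
\|g^{(k)}\|\le k!\,(C_1/\ep)^k\,(D\ep/r)\,M_k(D\ep/r)^k,
\]
where $C_1=C_1(d)$. Take $c_0=1/(2C_1D)$.
\end{proof}

\section{The splitting theorem}\label{sec:split}

For Theorem II it is essential that the constant $c$ below does not depend on the sets $A$ and $B$.

\begin{theorem}\label{thm:split}
There is $c=c(d,D)\in(0,1)$ with the following property. Let $Z$ be a compact subset of an open set $U\subseteq\R^d$, and let $A,B\subseteq Z$ be compact. Let $f$ be an $\R^d$-valued family of radius $r$ on $U$ which is analytic at the points of $A\cap B$. Then there are families $a,b$ of radius $cr$ on a neighborhood of $Z$ such that $a$ is analytic at the points of $A$, $b$ is analytic at the points of $B$, and
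\begin{equation}\label{eq:split}
(\Id+f)\circ(\Id+a)=\Id+b.
\end{equation}
The same is true with $f+a=b$ in place of \eqref{eq:split}; in that case $f$ may take values in any $\R^m$.
\end{theorem}

\begin{proof}
Choose a compact neighborhood $Z_1\subseteq U$ of $Z$, and a compact neighborhood $S\subseteq Z_1$ of $A\cap B$ at whose points $f$ is analytic. Apply Lemma~\ref{lem:approx} to $S\subseteq Z_1$ to obtain $\eta$.

\paragraph{\bf The domains}
Choose a profile $\theta<\eta^2/8$ which is $\ge0$ near $Z$, positive on $A\cap B$, $\le0$ outside $S$, and constant outside $Z_1$. The compact sets $A\cap\{\theta=0\}$ and $B\cap\{\theta=0\}$ are disjoint. Choose smooth functions $\chi_A,\chi_B\ge0$ with disjoint compact supports which are positive on these two sets, respectively. After scaling, $\theta+\chi_A$, $\theta+\chi_B$, and $\theta+\chi_A+\chi_B$ are profiles too. Put
\[
\Om_s:=\Om(\theta,s),\qquad\Om^A_s:=\Om(\theta+\chi_A,s),\qquad\Om^B_s:=\Om(\theta+\chi_B,s).
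\]
Then $\Om_s^A\cap\Om^B_s=\Om_s$ and $\Om_s^A\cup\Om_s^B=\Om(\theta+\chi_A+\chi_B,s)$. Moreover, $\Om^A_0$ and $\Om^B_0$ are complex neighborhoods of $A$ and $B$.

Fix a neighborhood $U'$ of $Z$ and a small $\ep_0$ such that $\ep_0^2<\eta^2/8$, such that $\Om_{\ep_0}$ lies over $Z_1$, and such that $\theta\ge0$ on the $\ep_0$-neighborhood of $U'$. Let $f_j$ and $W_j$ be given by Lemma~\ref{lem:approx}, and let $\delta_j$ be the right-hand side of \eqref{eq:approx}. By \eqref{eq:h},
\begin{equation}\label{eq:sum}
\sum_j\ep_j^{-2\nu}\delta_j\le K\|p\|.
\end{equation}

\paragraph{\bf The linear problem}
Let $\kappa\in C_c^\infty(\R^d,\R)$ be $0$ near $\supp\chi_A$ and $1$ near $\supp\chi_B$, and view it as a function of $x=\operatorname{Re}z$. Let $g$ be holomorphic and square integrable on $\Om_s$, where $0<s\le\ep_0$.

Extended by zero, $\kappa g$ is smooth on $\Om^A_s$, $(1-\kappa)g$ is smooth on $\Om_s^B$, and $g\,\db\kappa$ is a smooth $\db$-closed form on $\Om^A_s\cup\Om^B_s$. Solve $\db v=g\,\db\kappa$ on this union and put
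\[
P_sg:=v-\kappa g\ \text{ on }\Om_s^A,\qquad Q_sg:=v+(1-\kappa)g\ \text{ on }\Om_s^B.
\]
These mappings are holomorphic, they are real if $g$ is, and $Q_sg-P_sg=g$ on $\Om_s$. By \eqref{eq:horm}, the linear operators $P_s,Q_s$ have $L^2$-norms at most $K_0$, independently of $s$.

By \eqref{eq:sum} we may take $p$ so small that $\|f_j'\|\le1/(2K_0)$ and $\|f_j''\|\le1$ on $W_j$ for all $j$.

\paragraph{\bf The Newton step}
Fix $j$ and $0<s\le\ep_j$. Call a pair $(a,b)$ of real holomorphic mappings on $\Om_s^A$ and $\Om_s^B$ \emph{admissible} if both have $C^1$-norm at most $\min\{1,\eta/2\}$.

For such a pair, $\Id+a$ maps $\Om_s$ into $W_j$. Indeed, $\Om_s$ contains the segment from $x$ to each of its points $z=x+iy$, and $a(x)$ is real, so $|\operatorname{Im}(z+a(z))|\le2|y|$. Furthermore, either $x\in S$ and $|y|<\eta/2$, or $x\in Z_1$ and $|y|<\ep_j$.

So on $\Om_s$ we may define the bounded holomorphic mappings
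\[
E_j(a,b):=a+f_j\circ(\Id+a)-b,\qquad J:=f_j'\circ(\Id+a).
\]
The operator $g\mapsto JP_sg$ has $L^2$-norm at most $1/2$. Put
\[
g:=(1-JP_s)^{-1}E_j(a,b),\qquad\dot a:=P_sg,\qquad\dot b:=Q_sg.
\]
Then $\dot a,\dot b$ are real and $\dot b-\dot a-J\dot a=E_j(a,b)$. By \eqref{eq:cauchy}, for $0<s'<s$,
\begin{equation}\label{eq:n1}
\|\dot a\|_{C^1(\Om^A_{s'})}+\|\dot b\|_{C^1(\Om^B_{s'})}\le K_1(s-s')^{-\nu}\sup_{\Om_s}|E_j(a,b)|,
\end{equation}
where $K_1$ depends only on the profiles and on $K_0$. The admissible pairs form a convex set. So if $(a+\dot a,b+\dot b)$ is admissible for $s'$, Taylor's formula gives
\begin{equation}\label{eq:n2}
\sup_{\Om_{s'}}|E_j(a+\dot a,b+\dot b)|\le\sup_{\Om_{s'}}|\dot a|^2.
\end{equation}

\paragraph{\bf The iteration}
Put $R_j:=K_1(4/\ep_j)^\nu$. By \eqref{eq:sum}, for small $p$ we have
\begin{equation}\label{eq:small}
4^\nu R_j^2\delta_j\le1\ \text{ for all }j,\qquad\sum_j2R_j\delta_j\le\min\{1,\eta/2\}.
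\end{equation}
Starting with $a_{-1}=b_{-1}=0$, we construct admissible pairs $(a_j,b_j)$ for $s=\ep_{j+1}$ such that $E_j(a_j,b_j)=0$ and
\begin{equation}\label{eq:incr}
\|a_j-a_{j-1}\|_{C^1(\Om^A_{\ep_{j+1}})}+\|b_j-b_{j-1}\|_{C^1(\Om^B_{\ep_{j+1}})}\le2R_j\delta_j.
\end{equation}
Given $(a_{j-1},b_{j-1})$, apply the Newton step repeatedly, passing from $s_i$ to $s_{i+1}$, where $s_i:=(1+2^{-i})\ep_j/2$. The initial error on $\Om_{s_0}$ is $(f_j-f_{j-1})\circ(\Id+a_{j-1})$, which is bounded by $\delta_j$.

Suppose that the error on $\Om_{s_i}$ is at most $4^{-\nu i}\delta_j$. By \eqref{eq:n1} the next correction is at most $2^{-\nu i}R_j\delta_j$. By \eqref{eq:small} the corrected pair is admissible. By \eqref{eq:n2} its error is at most
\[
4^{-\nu i}R_j^2\delta_j^2\le4^{-\nu(i+1)}\delta_j.
\]
Hence the iterates converge on the domains with $s=\ep_{j+1}$, and the limit $(a_j,b_j)$ has the required properties.

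\paragraph{\bf The limit}
By \eqref{eq:h}, $2R_j\delta_j\le K\|p\|h_M(CD^\nu\ep_j/r)$. Lemma~\ref{lem:converse} and \eqref{eq:incr} therefore give
\[
|a_j-a_{j-1}|_{cr,U'}+|b_j-b_{j-1}|_{cr,U'}\le K2^{-j}\|p\|,\qquad c:=c_0/(CD^\nu).
\]
So $a:=\lim a_j$ and $b:=\lim b_j$ exist on $U'$, and $|a|_{cr,U'}+|b|_{cr,U'}\le K\|p\|$. Each Newton iterate depends continuously on $p$ in the supremum norm, and both limits are uniform for small $p$. Thus $a$ and $b$ are families of radius $cr$.

By \eqref{eq:incr} and \eqref{eq:sum}, the $a_j$ also converge uniformly on $\Om_0^A$, and the $b_j$ on $\Om_0^B$, with bounds $K\|p\|$. This proves the analyticity assertions. Letting $j\to\infty$ in $E_j(a_j,b_j)=0$ gives \eqref{eq:split}.

For the additive statement take $a:=\sum_jP_{\ep_j}(f_j-f_{j-1})$ and $b:=\sum_jQ_{\ep_j}(f_j-f_{j-1})$. By \eqref{eq:cauchy} the terms obey bounds of the form \eqref{eq:incr}, and we conclude in the same way.
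\end{proof}

\section{The embedding theorem}\label{sec:emb}

We use the following results on real analytic manifolds; see \cite{Grauert}, \cite{Cartan}, and \cite[Ch.~2, \S5]{Hirsch}. Such a manifold embeds as a closed analytic submanifold of some $\R^d$, and it is then an analytic retract of a neighborhood. Analytic mappings are dense among smooth mappings in the Whitney $C^\infty$-topology. The sheaf $\cC^\omega$ of analytic functions has no cohomology in positive degrees.

A sheaf of sets is \emph{soft} if every section over a closed set, the empty set included, extends to a global section.

\begin{lemma}\label{lem:soft}
Let $\cF$ be a sheaf of sets on a manifold $X$. Suppose that $X$ is covered by open sets $\Om$ carrying a section $\sigma_0$ with the following property. If $Z\subseteq\Om$ is compact, $A,B\subseteq Z$ are disjoint and compact, and $\sigma$ is a section near $Z$, then some section $\tau$ near $Z$ agrees with $\sigma$ near $A$ and with $\sigma_0$ near $B$. Then $\cF$ is soft.
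\end{lemma}

\begin{proof}
Let $\sigma$ be a section over a closed set $F$. It extends to an open neighborhood $V$ of $F$, by \cite[II.3.3.1]{Godement}. Let $H$ be a compact subset of one of the sets $\Om$. Put $A:=F\cap H$, choose a compact neighborhood $Z\subseteq V\cap H$ of $A$ relative to $H$, and put $H':=\overline{H\setminus Z}$ and $B:=Z\cap H'$.

Then $F\cap Z=A$ and $F\cap H'=\emptyset$. So the sections $\sigma|_F$, $\tau|_Z$, $\sigma_0|_{H'}$ of the \'etal\'e space agree on the overlaps and define a section over $F\cup H$. Repeat this along a locally finite countable cover of $X$ by such sets $H$.
\end{proof}

A real analytic structure on an open subset of a $\CM$-manifold is \emph{compatible} if its charts are $\CM$-charts. The compatible structures form a sheaf of sets.

\begin{theorem}\label{thm:soft}
On every $\CM$-manifold the sheaf of compatible real analytic structures is soft.
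\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:soft} in a $\CM$-chart, identified with an open set $\Om\subseteq\R^n$, with $\sigma_0$ the standard structure. Let $\sigma$ be a compatible structure on an open neighborhood $V\subseteq\Om$ of $Z$.

Choose a closed analytic embedding $\iota:(V,\sigma)\to\R^d$ and an analytic retraction $\pi$ of a neighborhood onto $\iota(V)$. In the standard coordinates both $\iota$ and $\rho:=\iota^{-1}\circ\pi$ are $\CM$. Let $V_1\Subset V$ be an open neighborhood of $Z$. We shall use these two mappings only near $\overline{V_1}$ and $\iota(\overline{V_1})$. So by Lemma~\ref{lem:beurling} we may work in a Roumieu class.

Apply Lemmas~\ref{lem:approx} and~\ref{lem:converse} to the family $p\rho$, $p\in\R$, with $S=\emptyset$. We obtain real analytic mappings $\rho_j$ near $\iota(\overline{V_1})$ with $|\rho_j-\rho|_{s,\iota(\overline{V_1})}\to0$ for some $s>0$. The mappings $\gamma_j:=\rho_j\circ\iota$ are analytic from $\sigma$ to $\sigma_0$. By Lemma~\ref{ssec:norms}(2) there is $r>0$ with $|\gamma_j-\Id|_{3r,V_1}\to0$.

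Let $U\Subset V_1$ be an open neighborhood of $Z$. For large $j$ there is a smooth mapping $u_j$ from a neighborhood of $\overline U$ to $V_1$ with $\gamma_j\circ u_j=\Id$. It is analytic from $\sigma_0$ to $\sigma$. By Lemma~\ref{ssec:norms}(3),
\[
\|j\|:=|u_j-\Id|_{r,U}\to0.
\]
Thus $u_j-\Id$ is a family of radius $r$ over the discrete space of large integers.

Theorem~\ref{thm:split} gives $\CrM$-mappings $\alpha_j,\beta_j$ with $u_j\circ\alpha_j=\beta_j$, which tend to $\Id$ in $C^1$ on a fixed neighborhood of $Z$. On a fixed neighborhood of $B$ the mapping $\beta_j$ is analytic from $\sigma_0$ to $\sigma_0$. On a fixed neighborhood of $A$ the same holds for $\alpha_j$, so there $\beta_j$ is analytic from $\sigma_0$ to $\sigma$.

For large $j$, the inverse $\beta_j^{-1}$ is a $\CrM$-chart near $Z$ which maps $A$ and $B$ into these neighborhoods. The analytic structure $\tau$ defined by this chart agrees with $\sigma$ near $A$ and with $\sigma_0$ near $B$.
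\end{proof}

\begin{proof}[Proof of Theorem I]
Theorem~\ref{thm:soft} gives a global compatible structure. An analytic embedding for this structure is a $\CM$-embedding. A smooth diffeomorphism between two manifolds with compatible structures can be approximated by an analytic diffeomorphism, and the latter is a $\CM$-diffeomorphism.
\end{proof}

\begin{corollary}\label{cor:cartan}
Let $X$ be a $\CM$-manifold.
\begin{enumerate}
\item If $q:E\to X$ is a $\CM$-mapping of $\CM$-manifolds, then the $\CM$-sections of $q$ are dense among the smooth sections in the Whitney $C^\infty$-topology. In particular, $X$ has a Riemannian metric of class $\CM$.
\item If $\mathcal E$ is the sheaf of $\CM$-sections of a $\CM$ vector bundle of finite rank over $X$, then $H^k(X,\mathcal E)=0$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Choose compatible structures on $X$ and $E$, and approximate a smooth section by an analytic mapping $s:X\to E$. Then $q\circ s$ is a $\CM$-diffeomorphism close to $\Id$, and $s\circ(q\circ s)^{-1}$ is a $\CM$-section close to the given one.

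(2) Smoothly, the bundle is a direct summand of a trivial bundle. Approximating the inclusion and the projection by (1), we see that this also holds in class $\CM$. So it suffices to treat the sheaf $\cC^{[M]}$ of functions.

Fix a compatible structure. Every section of $\cC^{[M]}/\cC^\omega$ over an open set $V$ is represented by a function $f$, since $H^1(V,\cC^\omega)=0$. In an analytic chart, apply the additive part of Theorem~\ref{thm:split} to the family $pf$, $p\in\R$, using Lemma~\ref{lem:beurling} in the Beurling case. This verifies the hypothesis of Lemma~\ref{lem:soft} with $\sigma_0=0$. So $\cC^{[M]}/\cC^\omega$ is soft, hence acyclic, and the long exact sequence gives the claim.
\end{proof}

\section{Failure of Whitney approximation for quasianalytic weights}\label{sec:fail}

Let $X$ be a real analytic manifold, and let $(B_j)_{j\ge1}$ be a locally finite family of compact coordinate balls whose interiors cover $X$. Let $\CM(B_j)$ be the inductive, resp.\ projective, limit of the Banach spaces defined by the norms $|~|_{r,B_j}$. The \emph{Whitney $\CM$-topology} on $\CM(X,\R)$ has as basic neighborhoods of $0$ the sets $\{f:f|_{B_j}\in\mathcal W_j\text{ for all }j\}$, where each $\mathcal W_j$ is a neighborhood of $0$ in $\CM(B_j)$.

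\begin{theorem}\label{thm:fail}
If $M$ is quasianalytic and $X$ is connected and non-compact, then the Whitney $\CM$-topology is discrete. In particular, $C^\omega(X,\R)$ is not dense.
\end{theorem}

\begin{proof}
Put $m_k^*:=m_k\sum_{i\le k}1/(im_i)$ and $M^*_k:=m_1^*\cdots m_k^*$. Then $M^*$ is log-convex, and it is quasianalytic by the Abel--Dini theorem. Since $(M_k/M_k^*)^{1/k}\to0$, the norm $|~|^*_{1,B_j}$ formed with $M^*$ is continuous on $\CM(B_j)$.

The set $\mathcal K:=\{f\in C^\infty(X,\R):|f|^*_{1,B_j}\le1\text{ for all }j\}$ is compact in $C^\infty(X,\R)$. By the Denjoy--Carleman theorem no non-zero element of $\mathcal K$ vanishes on one of the $B_j$. So by compactness there are $\ep_j>0$ such that $f\in\mathcal K$ and $\sup_{B_j}|f|<\ep_j$ imply $\sup_{B_1}|f|<1/j$.

The $\CM$-functions in $\mathcal K$ with $\sup_{B_j}|f|<\ep_j$ for all $j$ form a neighborhood of $0$. As there are infinitely many $B_j$, each of these functions vanishes on $B_1$, hence everywhere.
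\end{proof}

\section{Fragmentation of diffeomorphisms}\label{sec:frag}

\subsection{Families of diffeomorphisms}\label{ssec:calc}
Let $X$ be a compact connected $\CrM$-manifold of dimension $n$, and put $G:=\Diff_c^{\{M\}}(X)_0$. By Theorem~I we may assume that $X$ is an analytic submanifold of $\R^d$. Let $\pi:T\to X$ be the nearest point projection of a thin tubular neighborhood. For small $r$ we have $|\pi|'_{r,T}\le2r$, also in the analytic norm.

We identify a mapping $f$ on $X$ with $f\circ\pi$. Thus $|f|_{r,Z}:=|f\circ\pi|_{r,Z}$ for $Z\subseteq X$, and $|f|_r:=|f|_{r,X}$. The notions of Subsection~\ref{ssec:fam} carry over, with neighborhoods taken in $X$. By compactness, a family which has radius $r$ at every point has radius $r$.

A \emph{family of diffeomorphisms} consists of mappings $u_p:X\to X$ such that $u-\Id$ is a family of some positive radius. For small $p$ they belong to $G$, by means of the isotopy $\pi\circ(\Id+t(u_p-\Id))$. Radius and analyticity of $u$ refer to $u-\Id$. Let $\Sigma(u)$ be the closed set of points at which $u$ is not analytic.

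From now on, \emph{for small $r$} means for all $r$ below a bound which does not depend on the families involved.

\begin{lemma*}
For small $r$ and all $x\in X$ the following hold.
\begin{enumerate}
\item Let $F$ be a fixed $\CrM$-mapping near $X$ in $\R^d$. If an $\R^d$-valued family $f$ has radius $r$ at $x$, then so has $F\circ(\Id+f)-F$. In particular, this applies to $\pi\circ(\Id+f)-\Id$.
\item If families of diffeomorphisms $u,v$ have radius $r$ at $x$, then $uv$ and $u^{-1}$ have radius $r/3$ at $x$.
\item Fix $g\in G$ and $\lambda>0$. If $u$ has radius $r$ at $x$ and $\|(T_xg)^{-1}\|\le\lambda$, then $gug^{-1}$ has radius $r/(3\lambda)$ at $g(x)$. The bound on $r$ is uniform for $g$ in a set on which $|g^{\pm1}|_\rho$ is bounded for some $\rho>0$.
\end{enumerate}
The operations in (2), and those in (1) if $F$ is analytic, preserve analyticity at $x$.
\end{lemma*}

\begin{proof}
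We use Lemma~\ref{ssec:norms} on small compact neighborhoods of $x$, and we take $p$ small.

(1) We have $|\Id+tf|'_r\le3r$ for $0\le t\le1$, and
\[
F\circ(\Id+f)-F=\int_0^1\big(F'\circ(\Id+tf)\big)f\,dt.
\]
So it suffices that $|F'|_{3r}$ be finite on a neighborhood of $X$.

(2) Use $|v|'_{r/3}\le r$ and the identities
\[
uv-\Id=(u-\Id)\circ v+(v-\Id),\qquad u^{-1}-\Id=-(u-\Id)\circ u^{-1}.
\]

(3) We have $gug^{-1}-\Id=(g\circ u-g)\circ g^{-1}$, and $g\circ u-g$ has radius $r$ at $x$ by (1). On a neighborhood $W$ of $g(x)$ we have, for small $t$,
\[
|g^{-1}|'_{t,W}\le2\lambda t+(t/\rho)^2|g^{-1}|_\rho\le3\lambda t.
\]
Take $t=r/(3\lambda)$.

The last assertion follows from the same arguments with $|~|^\omega$.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $f\in G$. For all sufficiently small $r>0$ and all $\delta>0$, $f$ is a product of elements $g\in G$ with $|g-\Id|_r\le\delta$.
\end{lemma}

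\begin{proof}
Let $H_t$ be a smooth isotopy from $\Id$ to $f$. Approximate $H_t-\Id$ in $C^1([0,1]\times X)$ by a polynomial mapping $P_t(x)$ in $(t,x)$. Then
\[
f_t:=\pi\circ\big(\Id+P_t-(1-t)P_0-t(P_1-f+\Id)\big)
\]
is an isotopy of class $\CrM$ from $\Id$ to $f$. The mapping $(s,t,x)\mapsto f_s(f_t^{-1}(x))$ and its $s$-derivative are $\CrM$. So $|f_sf_t^{-1}-\Id|_r\le K|s-t|$ for small $r$, and it remains to subdivide $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:frag}
There is $c_1=c_1(d,D)\in(0,1)$ such that the following holds for small $r$. Let $u$ be a family of diffeomorphisms of radius $r$, and let $U_0,\dots,U_m\subseteq X$ be open sets covering $\Sigma(u)$. Then $u=u_0\cdots u_m$, where $u_i$ is a family of diffeomorphisms of radius $c_1^mr$ with $\Sigma(u_i)\subseteq U_i$.
\end{theorem}

\begin{proof}
By induction it suffices to treat $m=1$. Let $\Pi(x)$ be the orthogonal projection onto the normal space of $X$ at $x\in X$. Extend $u$ to $T$ by
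\[
\tilde u(x):=u(\pi(x))+\Pi(u(\pi(x)))\,(x-\pi(x)).
\]
Then $\pi\circ\tilde u=u\circ\pi$ and
\[
\tilde u-\Id=(u-\Id)\circ\pi+\big((\Pi\circ u-\Pi)\circ\pi\big)(\Id-\pi).
\]
By Lemmas~\ref{ssec:calc}(1) and~\ref{ssec:norms}, $\tilde u-\Id$ has radius $r/2$ on $T$, and it is analytic at the points of $X\setminus\Sigma(u)$.

Apply Theorem~\ref{thm:split} with $Z=X$, $A=X\setminus U_1$, and $B=X\setminus U_0$. We get $\tilde u\circ(\Id+a)=\Id+b$, where the restrictions of $a$ and $b$ to $X$ have radius $cr/4$. Composing with $\pi$ gives $u=u_0u_1$ with
\[
u_0:=\pi\circ(\Id+b)|_X,\qquad u_1:=\big(\pi\circ(\Id+a)|_X\big)^{-1}.
\]
By Lemma~\ref{ssec:calc} these have the required properties, with $c_1=c/12$.
\end{proof}

\section{Simplicity of diffeomorphism groups}\label{sec:simple}

We keep the setting of Section~\ref{sec:frag} and fix a normal subgroup $N\ne\{\Id\}$ of $G$. For families of diffeomorphisms we write $u\equiv v$ if $u_pN=v_pN$ for small $p$.

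We shall modify a family modulo $N$ in two ways. The first multiplies the radius by an arbitrarily large factor, with no control on the size. The second makes the size small and divides the radius by a fixed factor. Together they map a compact convex set into itself.

Call a vector field $B$ \emph{tangent to $N$} if there is a $\CrM$-mapping $(t,x)\mapsto\gamma_t(x)$, defined for small $|t|$, with $\gamma_t\in N$ and $\gamma_t=\Id+t^2B+O(t^3)$.

\begin{lemma}\label{lem:N}
The subgroup $N$ has the following properties.
\begin{enumerate}
\item $N$ acts transitively. For all $x\in X$ and $\lambda>0$ there is $g\in N$ with $g(x)=x$ and $\|(T_xg)^{-1}\|<\lambda$.
\item There are vector fields $B_1,\dots,B_m$ tangent to $N$ and endomorphisms $R_1,\dots,R_m$ of $TX$ of class $\CrM$ such that every smooth vector field $Y$ satisfies
\[
Y=\sum_{l=1}^m[B_l,R_lY].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
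For a polynomial mapping $P:\R^d\to\R^d$ and small $|t|$, the mapping $h_t:=\pi\circ(\Id+tP)|_X$ lies in $G$. Constant mappings $P$ show that the orbits of $G$ are open, so $G$ is transitive. Hence for each $x\in X$ there is $g_0\in N$ with $x':=g_0(x)\ne x$.

Choose $P$ with $P(x)=P(x')=0$, $P'(x)=\Id$, and $P'(x')=0$. Then $g_0^{-1}h_t^{-1}g_0h_t\in N$ fixes $x$ and has derivative $(1+t)\Id$ there. For $t>0$, a high power is the element $g$ required in (1).

Next choose $P$ with $P(x')=0$ and with $P(x)=\xi\in T_xX$ prescribed. The curve $\gamma_t:=h_tg_0^{-1}h_t^{-1}g_0\in N$ has $\gamma_0=\Id$ and $\gamma_t(x)=h_t(x)$. So its initial velocity field $V$ satisfies $V(x)=\xi$. It follows that the orbits of $N$ are open, which completes (1). It also follows that finitely many such fields $V_i$ span all tangent spaces.

Let $V$ be one of them. It is tangent to $N$, by means of $\gamma_{t^2}$. For a polynomial $\ph$, the field $(V\ph)V=[V,\ph V]$ is tangent to $N$ as well: take the group commutator of $\gamma_t$ and $\pi\circ(\Id\pm t\ph V)$, with the appropriate sign. For every smooth function $a$ we have
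\[
2a\,(V^2\ph)\,V=[V,a(V\ph)V]-[(V\ph)V,aV];
\]
identities of this kind are used in \cite{Grabowski}. In terms of the coordinates $x_k$ of $\R^d$,
\[
|V|^2=\sum_k\big(V^2(x_k^2/2)-x_kV^2x_k\big).
\]
Thus $a|V|^2V$ is a sum of brackets $[B,aB']$, where $B$ is tangent to $N$, $B'$ is $\CrM$, and neither depends on $a$.

The fields $W_i:=|V_i|^2V_i$ span all tangent spaces. So the endomorphism $E:=\sum_i\langle W_i,\cdot\,\rangle W_i$ of $TX$ is invertible, and $Y=\sum_i\langle W_i,E^{-1}Y\rangle W_i$. This gives (2).
\end{proof}

\begin{proposition}\label{prop:radius}
Let $\Lambda\ge1$. For small $r$, depending on $\Lambda$, the following holds. For each family of diffeomorphisms $u$ of radius $r$ there is a family $v\equiv u$ of radius $\Lambda r$.
\end{proposition}

\begin{proof}
Put $\lambda:=c_1^n/(27\Lambda)$. By Lemma~\ref{lem:N}(1) there are a finite open cover $(U_{ij})$ of $X$ and elements $g_{ij}\in N$ with $\|(T_xg_{ij})^{-1}\|\le\lambda$ for $x\in U_{ij}$.

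We may arrange that $0\le i\le n$ and that, for each fixed $i$, the sets $U_{ij}$ are pairwise disjoint. Indeed, take a fine triangulation, and let the $U_{ij}$ be the open stars, in the barycentric subdivision, of the barycenters of its $i$-simplices. These data do not depend on $r$ or $u$.

By Theorem~\ref{thm:frag}, $u=u_0\cdots u_n$, where $u_i$ has radius $c_1^nr$ and $\Sigma(u_i)\subseteq\bigcup_jU_{ij}$. A second application gives $u_i=\prod_ju_{ij}$ with $\Sigma(u_{ij})\subseteq U_{ij}$. We claim that the loss of radius in this second step is independent of the number of factors.

Let $x\in U_{ij}$. All the factors $u_{ij'}$ with $j'\ne j$ are analytic at $x$. So $u_{ij}=v'u_iv''$, where $v'$ and $v''$ are analytic at $x$. By \eqref{eq:every} and Lemma~\ref{ssec:calc}(2), $u_{ij}$ has radius $c_1^nr/9$ at $x$. By Lemma~\ref{ssec:calc}(3), $g_{ij}u_{ij}g_{ij}^{-1}$ then has radius $c_1^nr/(27\lambda)=\Lambda r$ at $g_{ij}(x)$.

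If $x\notin U_{ij}$, then $u_{ij}$ is analytic at $x$. So it has radius $3\lambda'\Lambda r$ at $x$, where $\lambda':=\max_X\|(Tg_{ij})^{-1}\|$. Again $g_{ij}u_{ij}g_{ij}^{-1}$ has radius $\Lambda r$ at $g_{ij}(x)$, for small $r$.

Thus each $v_{ij}:=g_{ij}u_{ij}g_{ij}^{-1}$ has radius $\Lambda r$, and $v:=\prod_i\prod_jv_{ij}\equiv u$.

It remains to see that forming this product costs only a factor $3$, whatever the number of factors. If $v_1,\dots,v_q$ have a small radius $s$, then by descending induction all the partial products $v_k\cdots v_q$ have radius $s/3$. In fact, if $w$ has radius $s/3$, then $|w|'_{s/3}\le s$ for small $p$, and so
\[
|v_kw-\Id|_{s/3}\le|v_k-\Id|_s+|w-\Id|_{s/3}.
\]
Hence $v$ has radius $\Lambda r/3$. As $\Lambda$ was arbitrary, this proves the proposition.
\end{proof}

\begin{proposition}\label{prop:size}
There is $\Lambda\ge1$, depending on $N$, such that the following holds for small $s$. For each family of diffeomorphisms $v$ of radius $s$ there is a family $w\equiv v$ with $|w_p-\Id|_{s/\Lambda}\le\|p\|/2$ for small $p$.
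\end{proposition}

\begin{proof}
Take $B_l$ and $R_l$ from Lemma~\ref{lem:N}(2), with curves $\gamma_{l,t}=\Id+t^2B_l+O(t^3)$ in $N$. Let $Y:=\pi'\cdot(v-\Id)$ be the tangential part of $v-\Id$, and put $A_l:=R_lY$. For small $s$ these are families of vector fields of radius $s$. For a fixed small $t>0$, to be chosen below, define
\[
h_l:=\pi\circ(\Id+t^{-2}A_l),\qquad w:=v\prod_{l=1}^m\big(h_l\,\gamma_{l,t}^{-1}\,h_l^{-1}\,\gamma_{l,t}\big).
\]
Then $w\equiv v$. By Lemma~\ref{ssec:calc}, used with $\lambda=2$, the family $w$ has radius $s_1:=s/C_1$, where $C_1$ depends only on $m$. The bound on $s$ is uniform for small $t$. We enlarge $C_1$ so that $C_1\ge3(2D)^3$.

For fixed $t$, every $C^k$-norm of $v-\Id$ and of $t^{-2}A_l$ is $O(\|p\|)$. So first order Taylor expansion gives $w-\Id=\Xi_t+e$, where $\|e\|_{C^k}=O(\|p\|^2)$ for every $k$, and
\[
\Xi_t:=Y+\sum_lt^{-2}(A_l-\gamma_{l,t}^*A_l)=t^{-2}\sum_l\big(A_l+t^2[B_l,A_l]-\gamma_{l,t}^*A_l\big).
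\]

We first estimate $\Xi_t$. The second order Taylor polynomial of $\tau\mapsto\gamma_{l,\tau}^*A_l$ at $0$ is $A_l+\tau^2[B_l,A_l]$. The third derivative has the form
\[
\partial_\tau^3\,\gamma_{l,\tau}^*A_l=\sum_{i=0}^3J_{l,i,\tau}\cdot\big((A_l\circ\pi)^{(i)}\circ\gamma_{l,\tau}\big),
\]
where the coefficients $J_{l,i,\tau}(x)$ are $\CrM$ in $(\tau,x)$ and depend only on the curve. For small $\tau$ and $s$ we have $|\gamma_{l,\tau}|'_{s_1}\le3s_1\le s/(2D)^3$. By Lemma~\ref{ssec:norms}, the $|~|_{s_1}$-norm of the third derivative is therefore at most $K|A_l|_s$, uniformly in $\tau$. Taylor's formula with integral remainder yields
\[
|\Xi_t|_{s_1}\le K_1t\|p\|,
\]
where $K_1$ is independent of $t$. Fix $t$ with $K_1t\le1/4$.

Now $e=w-\Id-\Xi_t$ has radius $s_1$. Splitting the series at order $k$, we find
\[
|e|_{s_1/2}\le K_k'\|p\|^2+2^{-k}K\|p\|,
\]
with $K$ independent of $k$. Taking first $k$ large and then $p$ small makes this at most $\|p\|/4$. So the proposition holds with $\Lambda=2C_1$.
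\end{proof}

\subsection{Proof of Theorem II}
We distinguish three cases.

\paragraph{\bf Roumieu case, $X$ compact}
We must show that $N=G$. Take $\Lambda$ from Proposition~\ref{prop:size}, and let $r$ be small. As parameter space take
\[
\cP:=\{p\in C^\infty(X,\R^d):\|p\|:=|p|_r<\infty\},
\]
with the $C^\infty$-topology. Each $\cP_\delta$ is convex, closed, and bounded in $C^\infty(X,\R^d)$, and hence compact.

The family $u_p:=\pi\circ(\Id+p)$ has radius $r$, by Lemma~\ref{ssec:calc}(1). Apply Proposition~\ref{prop:radius}, and then Proposition~\ref{prop:size} with $s=\Lambda r$. We obtain $\delta\in(0,r]$ and a continuous mapping $\cP_\delta\ni p\mapsto w_p\in G$ with
\[
w_pN=u_pN,\qquad|w_p-\Id|_r\le\delta/2.
\]

Let $f\in G$ satisfy $|f-\Id|_{3r}\le\delta/2$. Since $|w_p|'_r\le3r$, we have
\[
|f\circ w_p-\Id|_r\le|f-\Id|_{3r}+|w_p-\Id|_r\le\delta.
\]
So $p\mapsto f\circ w_p-\Id$ maps $\cP_\delta$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $p$. Then $\Id+p=f\circ w_p$ takes values in $X$, so $u_p=f\circ w_p$. Hence $f\in N$.

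This holds for every small $r$, with some $\delta=\delta(r)>0$. By Lemma~\ref{lem:gen}, $N=G$.

\paragraph{\bf Roumieu case, $X$ non-compact}
Now $M$ is non-quasianalytic, so there are cutoff functions of class $\CrM$. Given two elements of the group, choose a compact connected smooth domain whose interior $O$ contains the supports of isotopies joining them to $\Id$. It suffices to show that $\Diff_c^{\{M\}}(O)_0$ is simple.

Give the double of the domain an analytic structure. By Theorem~I, $O$ is $\CrM$-diffeomorphic to an open subset of it. So we may assume that $O$ is a connected open subset of a compact manifold $X$ as in Section~\ref{sec:frag}, and that $G=\Diff^{\{M\}}_c(O)_0$. Lemma~\ref{ssec:calc} is unchanged. The rest of the proof is modified as follows.

(a) In Lemmas~\ref{lem:gen} and~\ref{lem:N}, multiply the polynomial mappings $P_t$ and $P$ by cutoff functions supported in $O$, equal to $1$ near the support of the isotopy, resp.\ near $x$ and $x'$. Then the factors in Lemma~\ref{lem:gen} are supported in a compact set $Z\subseteq O$ which is independent of $r$ and $\delta$. Enlarging $Z$, fix a compact ball $Z_0$ in its interior. Lemma~\ref{lem:N}(1) holds on $O$. Lemma~\ref{lem:N}(2) holds for vector fields supported in $Z_0$: let the $V_i$ span the tangent spaces near $Z_0$, and cut off $E^{-1}$.

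(b) Theorem~\ref{thm:frag} is replaced by its version for supports. Let $u$ be supported in a fixed compact set $H\subseteq U_0\cup U_1$. Choose a cutoff function $\chi$ supported in $U_0$ and equal to $1$ near $H\setminus U_1$. Put
\[
u_0:=\pi\circ(\Id+\chi(u-\Id)),\qquad u_1:=u_0^{-1}u.
\]
Then $u_i$ is supported in a fixed compact subset of $U_i$. If $u$ has radius $r$, then both factors have radius $r/9$, provided that $r$ is small, depending on $\chi$.

(c) In Proposition~\ref{prop:radius}, let $u$ be supported in $Z$, and cover only $Z$ by sets $U_{ij}\subseteq O$. By Lemma~\ref{lem:N}(1) we can require in addition that $g_{ij}(U_{ij})\subseteq Z_0$: first move the given point into the interior of $Z_0$ by an element of $N$, and then precompose with a sufficiently strong expansion fixing that point. Using (b), we obtain $v$ supported in $Z_0$.

(d) In Proposition~\ref{prop:size}, the $A_l$ and $h_l$ are then supported in $Z_0$. So $w$ is supported in $Z$ if $t$ is small.

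The fixed point argument now applies to the parameter space of those $p$ which are supported in $Z$. It shows that $N$ contains every $f$ supported in $Z$ with $|f-\Id|_{3r}\le\delta/2$. By (a), $N=G$.

\paragraph{\bf Beurling case}
Fix a compatible analytic structure on $X$, and let $f,g\in\Diff^{(M)}_c(X)_0$ with $g\ne\Id$. By Lemma~\ref{lem:beurling} there is a regular sequence $L$ with
\[
f,g\in\Diff_c^{\{L\}}(X)_0\subseteq\Diff_c^{(M)}(X)_0.
\]
If $X$ is non-compact, the existence of $g$ forces $L$ to be non-quasianalytic. By the Roumieu case, $f$ is a product of conjugates of $g^{\pm1}$. \qed

\section{Application: Lie groups of diffeomorphisms}\label{sec:appl}

By Corollary~\ref{cor:cartan}(1), the Riemannian metric needed in \cite{KMRq} and \cite{KMRu} to construct manifolds of $\CM$-mappings exists on every target manifold. For the diffeomorphism groups, Theorem~II shows that the image of the exponential mapping generates the identity component.

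\begin{corollary}
Let $X$ be a connected $\CM$-manifold. Every element of $\Diff_c^{[M]}(X)_0$ is a finite product of time-one maps of compactly supported $\CM$ vector fields.
\end{corollary}

\begin{proof}
These products form a normal subgroup, which is non-trivial unless the whole group is trivial.
\end{proof}

\begin{corollary}
Let $M$ be non-quasianalytic, and let $\Gamma$ be a group of $\CM$-diffeomorphisms of $\R^n$ which contains $G:=\Diff_c^{[M]}(\R^n)_0$. Then $G$ is the smallest non-trivial normal subgroup of $\Gamma$. In particular, this holds for the groups $\Diff\mathcal D^{[M]}$, $\Diff\mathcal S^{[M]}_{[L]}$, $\Diff W^{[M],p}$, and $\Diff\mathcal B^{[M]}$ of \cite{KMRzoo} and \cite{KMRexp}.
\end{corollary}

\begin{proof}
Clearly $G$ is normal in $\Gamma$. Let $N$ be normal in $\Gamma$ and let $\Id\ne g\in N$. Choose a ball $B$ with $g(B)\cap B=\emptyset$, and $\Id\ne h\in G$ supported in $B$. Then $\Id\ne ghg^{-1}h^{-1}\in N\cap G$. So $G\subseteq N$, by Theorem~II.
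\end{proof}

\end{document}
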